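\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{bm}
\usepackage{cite}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vQ}{\bm{Q}}
\newcommand{\vd}{\bm{\partial}}
\newcommand{\dd}{\!\cdot\!}

\begin{document}

\begin{titlepage}

\vspace*{1cm}

\begin{center}
{\LARGE The Rotational Kerr/CFT Symmetries\\[2mm] in the D1-D5 CFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.5cm}

\begin{abstract}
The Kerr/CFT correspondence assigns a Virasoro algebra to each of the three angles $(y,\phi,\psi)$ of an extremal D1-D5-P black hole. The algebra along the Kaluza-Klein circle $y$ is known to come from the AdS$_3$ throat. We construct the two rotational algebras as operators in the D1-D5 CFT, at finite entropy and finite charges.
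In the bulk, their generators are Brown-Henneaux modes of fractional frequency multiplied by a phase on the three-sphere. At the symmetric orbifold point, they are fractional Virasoro modes of the long string accompanied by a shift of the R-charges. The central charges are exactly $6J_\psi$ and $6J_\phi$, and the representations reproduce the Frolov-Thorne temperatures and the entropy. Each is unitarily equivalent to the Brown-Henneaux algebra on the long string of another D1-D5 system.
For a general angle $m_yy+m_\phi\phi+m_\psi\psi$, we show that an exact representation with the Kerr/CFT central charge in every charge sector exists if and only if $m_\phi m_\psi=0$. Nevertheless, the full algebra of all three angles holds around a given large black hole on all but a small fraction of its long string microstates. We also extend the rotational Virasoro algebra to the whole Hilbert space of the orbifold, and construct a subalgebra of index $2N_1N_5$ at any value of the coupling.
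\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}
\label{introduction}

The entropy of a black hole can often be recovered from a symmetry argument, without knowing what the microstates are. For black holes with an AdS$_3$ throat, the symmetry is the Virasoro algebra of Brown and Henneaux \cite{Brown:1986nw,Strominger:1997eq}, and string theory tells us on which states it acts. The Kerr/CFT correspondence \cite{Guica:2008mu} extends the argument to extremal rotating black holes. There the Virasoro algebra reparametrizes an angle of rotation, and its central charge is proportional to an angular momentum. The Cardy formula again gives the right entropy, but the microscopic meaning of the generators is much less clear.

Azeyanagi, Ogawa and Terashima \cite{Azeyanagi:2008dk} studied this question for the extremal rotating D1-D5-P black holes. The very near horizon geometry has three angles $y$, $\phi$, $\psi$, which give three Virasoro algebras with
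\begin{align}
c^y=6N_1N_5,\qquad c^\phi=6J_\psi,\qquad c^\psi=6J_\phi .
\label{three_c}
\end{align}
They identified the first with the left-moving Virasoro algebra of the D1-D5 CFT. For the other two they had no such identification. They suggested that these might descend from the AdS$_3$ throat of some other black hole with the same very near horizon geometry.

Later work found throats of this kind in limiting cases. Guica and Strominger \cite{Guica:2010ej} showed that the rotational Virasoro algebra of a 5D Kerr-Newman black hole becomes a Brown-Henneaux algebra at maximal charge, where the entropy vanishes, and they matched the entropy to first order away from that point. Comp\`ere, Song and Virmani \cite{Compere:2010uk} treated spinning M5-branes at small spin in a similar way. At finite entropy these proposals require an irrelevant deformation of the CFT, which is not known explicitly \cite{ElShowk:2011cm,Guica:2025}. On the gravity side the list of symmetries has grown. There is a Virasoro algebra for every integer combination of the angles \cite{Loran:2009cr,Chen:2011wm}, and for vacuum geometries all of them fit into one algebra of higher rank \cite{Compere:2015mza,Compere:2015bca}. Its representations have been studied abstractly \cite{Javadinezhad:2017jnv}, and a free field model of the Kerr/CFT generators was given in \cite{Rasmussen:2009}. To our knowledge, the rotational generators have not been constructed on the microstates of a black hole in string theory at generic charges.

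In this paper we give such a construction for the black holes of \cite{Azeyanagi:2008dk}. We first show that all the Kerr/CFT generators descend from the left-moving Brown-Henneaux vector fields of the original throat, provided that we allow mode numbers in $\Z/N_1N_5$. A phase on the three-sphere cancels the resulting monodromy. Both factors have counterparts on the long string of the orbifold CFT: a fractional Virasoro mode, and a shift of the R-charges. Neither preserves level matching in general, but their product does. These products generate unitary Virasoro algebras with exactly the central charges \eqref{three_c}, and the same is true for every angle $m_yy+m_\phi\phi+m_\psi\psi$ with $m_\phi m_\psi=0$. We also find the other D1-D5 system for which each of them is the Brown-Henneaux algebra. The equivalence holds for the microstates and not for the geometries.

For $m_\phi m_\psi\neq0$ we prove that no exact representation of the same kind exists. We then show that the full algebra of rank three still holds on almost all the long string microstates of a given large black hole, with the structure constants and the central term found in gravity. Finally, we extend the construction to all the twisted sectors, and a part of it to all values of the coupling. The complete set of rotational modes is obtained only at the orbifold point.

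Several ingredients are known. The long string is due to \cite{Maldacena:1996ds}, and its level matching condition in the presence of rotation appears in \cite{Breckenridge:1996sn,Cvetic:1998xh}. Changing a central charge by passing to a Virasoro subalgebra is standard \cite{Borisov:1997nc,Banados:1998wy}. Fractional spectral flow was used in \cite{Giusto:2012yz,Chakrabarty:2015foa}. A central charge proportional to a winding number is familiar from \cite{Giveon:1998ns}, and an exchange of the winding and the momentum of the effective string was discussed in \cite{Dijkgraaf:1997ku}. A relation between different Kerr/CFT descriptions and long and short strings was suggested in \cite{Guica:2010ej,Compere:2010uk}. What is new here is the construction of the generators from these ingredients, and the results just described.

In \S\ref{review} we collect what we need about the black holes. In \S\ref{throat} we lift the generators to the AdS$_3$ throat and compute their central terms. In \S\ref{long_string} we construct them on the long string. The angles with $m_\phi m_\psi\ne0$ are treated in \S\ref{mixed}, and the extensions beyond the long string in \S\ref{beyond}. We conclude in \S\ref{conclusions}.

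\section{A Review of Kerr/CFT for the D1-D5-P Black Holes}
\label{review}

We consider the extremal rotating D1-D5-P black holes \cite{Cvetic:1996xz,Cvetic:1998xh} of type IIB string theory on $S^1\times T^4$. The formulas of this section are those of \cite{Azeyanagi:2008dk}, in a notation which treats the three angles together. We put $N=N_1N_5$ and
\begin{align}
\vx=(y,\phi,\psi),\qquad \vQ=(P,J_\phi,J_\psi),\qquad
J_\phi=J_R+J_L,\quad J_\psi=J_R-J_L .
\end{align}
Each angle has period $2\pi$, and $P$ is the quantized momentum. The entropy is
\begin{align}
S_{\mathit{BH}}=2\pi\sqrt{D},\qquad D(\vQ)=NP+J_\phi J_\psi .
\label{entropy}
\end{align}
Two parallel vectors will appear throughout:
\begin{align}
\vw=\frac{\partial D}{\partial\vQ}=(N,J_\psi,J_\phi),\qquad
\vk=\frac{1}{2\pi}\frac{\partial S_{\mathit{BH}}}{\partial \vQ}=\frac{\vw}{2\sqrt D}.
\end{align}

The near horizon geometry is an extremal BTZ black hole with a twisted three-sphere. In coordinates which rotate with the horizon, it is
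\begin{align}
\frac{ds^2}{\lambda^2}&=\frac{d\rho^2}{\rho^2}+r_+^2dy^2+\rho^2\,dy\,dx^+
+d\tilde\Omega_3^2,\qquad x^+=y+2t,
\label{throat_metric}\\
d\tilde\Omega_3^2&=d\theta^2+\sin^2\theta\,d\tilde\phi^2+\cos^2\theta\,d\tilde\psi^2,\qquad
\tilde\phi=\phi-\frac{J_\psi}{N}y,\quad \tilde\psi=\psi-\frac{J_\phi}{N}y,
\label{twist}
\end{align}
where
\begin{align}
\frac{\pi^2\lambda^4}{2G_6}=N,\qquad r_+=\frac{\sqrt D}{N}.
\label{radius}
\end{align}
The static angles are $\hat y=y+t$, $\hat\phi=\phi+\Omega t$ and $\hat\psi=\psi+\Omega t$, with $\Omega=2J_R/N$. To reach the very near horizon geometry we set
\begin{align}
\rho^2=\frac{\epsilon r_+r}{2},\qquad t=\frac{\tau}{\epsilon},\qquad z=2r_+y,
\label{vnh_limit}
\end{align}
and send $\epsilon\to0$. This gives
\begin{align}
ds^2=\frac{\lambda^2}{4}\Bigl[-r^2d\tau^2+\frac{dr^2}{r^2}+(dz+rd\tau)^2\Bigr]
+\lambda^2d\tilde\Omega_3^2 .
\label{vnh_metric}
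\end{align}
The derivative $\partial_z$ at fixed $\tilde\phi,\tilde\psi$ equals $\vk\dd\vd$, where $\vd=(\partial_y,\partial_\phi,\partial_\psi)$ refers to the periodic angles.

For a primitive $\vm\in\Z^3$ with $\vw\dd\vm>0$, the Kerr/CFT correspondence attaches a Virasoro algebra to the angle $\vm\dd\vx$. Its central charge and Frolov-Thorne temperature are \cite{Azeyanagi:2008dk,Chow:2008dp,Chen:2011wm}
\begin{align}
c_{\vm}=6\,\vw\dd\vm,\qquad
T_{\vm}=\frac{1}{2\pi\,\vk\dd\vm}=\frac{\sqrt D}{\pi\,\vw\dd\vm},
\label{c_and_T}
\end{align}
so that $\frac{\pi^2}{3}c_{\vm}T_{\vm}=S_{\mathit{BH}}$. The three basis vectors give \eqref{three_c}.

Following \cite{Compere:2015mza}, we let all the generators move the angles in the common direction $\vw$:
\begin{align}
\zeta_{\vm}=-e^{-i\vm\cdot\vx}\bigl(\vw\dd\vd+i\,(\vw\dd\vm)\,r\partial_r\bigr),
\qquad \vm\in\Z^3 .
\label{zeta}
\end{align}
They satisfy
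\begin{align}
i[\zeta_{\vm},\zeta_{\vn}]_{\mathit{Lie}}=\vw\dd(\vm-\vn)\,\zeta_{\vm+\vn}.
\end{align}
For $\vm=(0,1,0)$, for instance, $\zeta_{n\vm}/J_\psi=-e^{-in\phi}(\partial_\phi+inr\partial_r)$, where now $\partial_\phi$ is taken at fixed $y-N\phi/J_\psi$ and $\psi-J_\phi\phi/J_\psi$. This is the generator of \cite{Guica:2008mu}, with a particular choice of the coordinates held fixed.

\section{Rotational Generators in the AdS$_3$ Throat}
\label{throat}

In this section we trace all the vector fields \eqref{zeta} back to the throat \eqref{throat_metric}, and find the algebra which the microscopic operators have to reproduce.

\subsection{Fractional Brown-Henneaux modes}

The left-moving Brown-Henneaux vector fields are
\begin{align}
\xi[f]=f\,\partial_y-\frac12f'\rho\,\partial_\rho-\frac{f''}{2\rho^2}\,\partial_+ .
\label{bh}
\end{align}
In this subsection $\partial_y$ and the prime are taken at fixed $x^+,\tilde\phi,\tilde\psi$. For $f=f(y)$, the effect of $\xi[f]$ is to add $(2r_+^2f'-\frac12f''')dy^2$ to \eqref{throat_metric}.

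Let us allow $f$ to carry a phase on the sphere,
\begin{align}
f=-e^{-i(m_\phi\tilde\phi+m_\psi\tilde\psi)}\,e^{-i\nu y},\qquad m_\phi,m_\psi\in\Z .
\label{dressed}
\end{align}
At each point of the sphere $\xi[f]$ is a Brown-Henneaux mode with mode number $\nu$. By \eqref{twist}, going around the $y$ circle shifts $\tilde\phi$ by $-2\pi J_\psi/N$ and $\tilde\psi$ by $-2\pi J_\phi/N$. Hence $f$ is single valued if and only if
\begin{align}
\nu=m_y+\frac{J_\psi m_\phi+J_\phi m_\psi}{N}=\frac{\vw\dd\vm}{N},\qquad m_y\in\Z,
\label{nu}
\end{align}
and then $f=-e^{-i\vm\cdot\vx}$. In the static angles its time dependence is $e^{i\omega t}$ with
\begin{align}
\omega=m_y+\frac{2J_R}{N}(m_\phi+m_\psi).
\label{omega}
\end{align}

In the limit \eqref{vnh_limit} we have $\partial_y\to\vw\dd\vd/N$, $\rho\partial_\rho=2r\partial_r$ and $\partial_+=\frac{\epsilon}{2}\partial_\tau$. Therefore
\begin{align}
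\xi[f]\;\longrightarrow\;\frac1N\,\zeta_{\vm}-\frac{f''}{2r_+r}\,\partial_\tau .
\label{descent}
\end{align}
The last term, of order $1/r$, is not part of the Kerr/CFT generators. It also appears for the $y$ direction in \cite{Azeyanagi:2008dk}, and we drop it as was done there. With this convention, every $\zeta_{\vm}$ descends from a fractional Brown-Henneaux mode of the same throat. As usual for rotational Kerr/CFT generators, the phase in \eqref{dressed} is discontinuous on the axes $\theta=0,\pi/2$.

\subsection{Central terms in the very near horizon geometry}

We use the same surface charge \cite{Barnich:2001jy} as in \cite{Guica:2008mu,Azeyanagi:2008dk}, and keep only the contribution of the metric as those papers do.\footnote{For a general class of theories in four and five dimensions, the matter fields were shown not to contribute to the central charge in \cite{Compere:2009dp}.} It is built from
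\begin{align}
A^{\mu\nu}={}&\zeta^\nu\nabla^\mu h+\tfrac12h\nabla^\nu\zeta^\mu
-\zeta^\nu\nabla_\sigma h^{\mu\sigma}+\zeta_\sigma\nabla^\nu h^{\mu\sigma}\nonumber\\
&-h^{\nu\sigma}\nabla_\sigma\zeta^\mu
+\tfrac12h^{\nu\sigma}(\nabla^\mu\zeta_\sigma+\nabla_\sigma\zeta^\mu).
\label{A}
\end{align}
We write $\zeta[f]=f\partial_z-rf'\partial_r$, where the prime now means $\partial_z$ and $f$ may depend on the sphere. We take $\zeta=\zeta[f_1]$, and let $h_{\mu\nu}$ be the Lie derivative of \eqref{vnh_metric} along $\zeta[f_2]$. In units $\lambda^2/4=1$, the central term is the integral of $(A^{\tau r}-A^{r\tau})/16\pi G_6$ over a surface of constant $\tau$ and $r$, with its area element.

The nonzero Christoffel symbols of the 3D part are
\begin{align}
\Gamma^r_{z\tau}=-\frac{r^2}{2},\quad \Gamma^r_{rr}=-\frac1r,\quad
\Gamma^\tau_{r\tau}=\Gamma^z_{rz}=\frac{1}{2r},\quad \Gamma^\tau_{rz}=-\frac1{2r^2}.
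\end{align}
The perturbation is traceless, and its nonzero 3D components are
\begin{align}
h^{\tau\tau}=\frac{2f_2'}{r^2},\qquad h^{\tau r}=-f_2''.
\end{align}
It also has mixed components $h^{\mu\hat a}=\partial^{\hat a}\zeta[f_2]^\mu$, where $\hat a$ is a sphere index. These do not contribute. Indeed, every term of $A^{\tau r}-A^{r\tau}$ which contains them also contains the $\tau$ component of $\zeta[f_1]$ or of $\zeta[f_2]$, and both vanish. The last four terms of \eqref{A} then contribute
\begin{align}
-f_1'f_2'',\qquad f_1f_2'''-f_1f_2'+\tfrac12f_1'f_2'',\qquad
-f_1f_2'-\tfrac12f_1'f_2'',\qquad 0,
\end{align}
respectively, and their sum is
\begin{align}
A^{\tau r}-A^{r\tau}=f_1f_2'''-f_1'f_2''-2f_1f_2'.
\end{align}
This is bounded, so the axes cause no difficulty.

For $\zeta_{\vm}$ and $\zeta_{\vn}$ we have $f_1=-2\sqrt D\,e^{-i\vm\cdot\vx}$ and $f_2=-2\sqrt D\,e^{-i\vn\cdot\vx}$. The area of the surface divided by $16\pi G_6$ is $\sqrt D/2$, so the central term is
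\begin{align}
-4iD^{3/2}\bigl[(\vk\dd\vm)^3+\vk\dd\vm\bigr]\delta_{\vm+\vn,0}
=-i\Bigl[\frac12(\vw\dd\vm)^3+2D\,\vw\dd\vm\Bigr]\delta_{\vm+\vn,0}.
\label{central_term}
\end{align}
Replacing Dirac brackets by commutators and absorbing the linear term in the zero mode, we obtain
\begin{align}
[\sL_{\vm},\sL_{\vn}]=\vw\dd(\vm-\vn)\,\sL_{\vm+\vn}+\frac12(\vw\dd\vm)^3\delta_{\vm+\vn,0},
\qquad \sL_{\bm 0}=D\ \ \text{on the background}.
\label{gravity_algebra}
\end{align}
Restricting to the multiples of one $\vm$ gives back $c_{\vm}=6\,\vw\dd\vm$. After dividing the generators by $2\sqrt D$, \eqref{gravity_algebra} takes the form found for vacuum geometries in \cite{Compere:2015mza}, with the central term $(S_{\mathit{BH}}/2\pi)(\vk\dd\vm)^3$. In \cite{Compere:2015mza} the angular momenta are defined so as to commute with the generators. Here, as in \cite{Guica:2008mu,Azeyanagi:2008dk}, the charges $\vQ$ generate the translations $\vd$, so that $\sL_{\vm}$ lowers $\vQ$ by $\vm$.

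\section{Kerr/CFT on the Long String}
\label{long_string}

We now turn to the D1-D5 CFT. Until \S\ref{any_coupling} we work at its orbifold point $\mathrm{Sym}^N(T^4)$, in the Ramond sector.

\subsection{The D1-D5 CFT and the extremal states}
\label{states}

The Hilbert space has the following description \cite{Dijkgraaf:1996xw}. A state is a graded symmetric product of strings whose lengths $\ell$ add up to $N$. A string of length $\ell$ carries a state of the $c=6$ sigma model on $T^4$ with weights $(h,\bar h)$. It contributes $(h-\frac14)/\ell$ and $(\bar h-\frac14)/\ell$ to the left- and right-moving energies, and its momentum $P=(h-\bar h)/\ell$ must be an integer.

We bosonize the two left-moving complex fermions. Their charges $s_1,s_2\in\Z+\frac12$ combine into the R-charge $J_L=\frac12(s_1+s_2)$ and a flavor charge $j_L=\frac12(s_1-s_2)$. We do the same for the right-movers. The allowed charges are
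\begin{align}
J_{L,R}\in\tfrac12\Z,\qquad J_L+j_L\in\Z+\tfrac12,\qquad J_R+j_R\in\Z+\tfrac12 .
\label{allowed}
\end{align}
For any values of these charges and of the Narain momenta $(p_L,p_R)$, the remaining degrees of freedom form the same space $\cF\otimes\bar\cF$. Here $\cF$ is the Fock space of six chiral bosons $\alpha^I_a$, $a\neq0$, four from the torus and two from the fermions. If $\cN$ and $\bar\cN$ denote the oscillator levels, then
\begin{align}
h=\cN+J_L^2+j_L^2+\tfrac12p_L^2,\qquad \bar h=\bar\cN+J_R^2+j_R^2+\tfrac12p_R^2 .
\end{align}
With $I_\pm=j_R\pm j_L$, the level matching condition becomes
\begin{align}
\cN-\bar\cN=\Delta\equiv\ell P+J_\phi J_\psi+I_+I_--\tfrac12(p_L^2-p_R^2).
\label{level_matching}
\end{align}
The angular momenta enter \eqref{level_matching} in the same way as the pair $(P,\ell)$. They are the momentum and the winding number of the string on the circle obtained by bosonizing the R-currents.

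On $\cF$ we have the operators
\begin{align}
T_a=\frac12\sum_{I=1}^6\;\sum_{b\neq0,a}:\!\alpha^I_{a-b}\alpha^I_b\!:-\frac14\delta_{a,0},
\qquad
[T_a,T_b]=(a-b)T_{a+b}+\frac{a^3}{2}\delta_{a+b,0}.
\label{T}
\end{align}
They satisfy $T_a^\dagger=T_{-a}$ and $T_0=\cN-\frac14$, and $T_a$ lowers $\cN$ by $a$. On the $y$ circle, $T_a$ has the fractional mode number $a/\ell$.

The black hole is described by a single string of length $N$ \cite{Maldacena:1996ds}, and at extremality its right-movers have the least energy allowed by $J_R$ \cite{Breckenridge:1996sn,Dias:2007nj}. For $\vQ\in\Z^3$ we therefore define $\cH_{\vQ}$ to be the space of states with
\begin{align}
\ell=N,\qquad \bar\cN=0,\qquad p_L=p_R=0,\qquad j_L=j_R=j .
\end{align}
By \eqref{allowed}, the smallest choice is $j=0$ for odd $J_\phi+J_\psi$ and $j=\frac12$ for even $J_\phi+J_\psi$. The condition \eqref{level_matching} then reads $\cN=D(\vQ)$, so that
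\begin{align}
\cH_{\vQ}=\cF_{D(\vQ)},
\label{HQ}
\end{align}
where $\cF_n$ is the subspace of level $n$, and is zero for $n<0$. The right-moving energy is $(J_R^2+j^2-\frac14)/N$, which is the extremal value $J_R^2/N$ up to at most $1/4N$. Fixing the flavor charges costs little entropy. The other choices of $j_L$ and $j_R=\pm j$ give $\mathcal{O}(\sqrt D)$ spaces, none of which is larger than $\cF_D$.

\subsection{Virasoro generators and central charges}
\label{generators}

The bulk generator \eqref{dressed} is a left-moving Virasoro mode times a phase which carries the angular momenta. We therefore combine $T_a$ with the identification of the Fock spaces $\cF$ of different charges. When $J_L$ and $J_R$ change by integers, this identification is a fractional spectral flow \cite{Giusto:2012yz,Chakrabarty:2015foa}. Level matching fixes the mode number, and we define
\begin{align}
\sL_{\vm}=T_{D(\vQ)-D(\vQ-\vm)}\;:\quad \cH_{\vQ}\to\cH_{\vQ-\vm}.
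\label{definition}
\end{align}
These operators act on the direct sum of the $\cH_{\vQ}$ and obey $\sL_{\vm}^\dagger=\sL_{-\vm}$.

From \eqref{entropy} we have
\begin{align}
D(\vQ)-D(\vQ-\vm)=\vw\dd\vm-m_\phi m_\psi .
\label{difference}
\end{align}
Thus the mode number on the $y$ circle is $(\vw\dd\vm-m_\phi m_\psi)/N$. It is exactly the bulk value \eqref{nu} when $m_\phi m_\psi=0$. The frequencies agree as well. The total energy on $\cH_{\vQ}$ is $P+2(J_R^2+j^2-\frac14)/N$, and $\sL_{\vm}$ lowers it by the amount \eqref{omega}, up to $\mathcal{O}(1/N)$ at fixed $\vm$.

Let us compute the algebra on the sublattice $m_\psi=0$. The sublattice $m_\phi=0$ is treated in the same way. For $m_\psi=n_\psi=0$, the number $\vw\dd\vm=Nm_y+J_\psi m_\phi$ is not changed by $\vQ\to\vQ-\vn$. Hence on $\cH_{\vQ}$
\begin{align}
\sL_{\vm}\sL_{\vn}=T_{\vw\cdot\vm}T_{\vw\cdot\vn},\qquad
\sL_{\vn}\sL_{\vm}=T_{\vw\cdot\vn}T_{\vw\cdot\vm},
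\end{align}
and both products map to $\cH_{\vQ-\vm-\vn}$. Using \eqref{T}, we find
\begin{align}
[\sL_{\vm},\sL_{\vn}]=\vw\dd(\vm-\vn)\,\sL_{\vm+\vn}
+\frac12(\vw\dd\vm)^3\,\delta_{\vw\cdot(\vm+\vn),0}\;U_{\vm+\vn},
\qquad \sL_{\bm0}=D-\frac14 .
\label{micro_algebra}
\end{align}
Here $U_{\vm}$ is defined when $\vw\dd\vm=0$. In that case $\cH_{\vQ}$ and $\cH_{\vQ-\vm}$ are copies of the same $\cF_D$, and $U_{\vm}$ is the identity map between them. It commutes with the generators, and $U_{\bm0}=1$.

This is the gravitational algebra \eqref{gravity_algebra}, including the value of the zero mode up to the Casimir energy $-\frac14$. The terms with $U_{\vm+\vn}\neq1$ are the additional central elements allowed by the Jacobi identity \cite{Javadinezhad:2017jnv}. Their expectation values vanish in any state of definite charges, so they cannot be seen in \eqref{central_term}.

Now take $\vm$ with $m_\phi m_\psi=0$ and $\vw\dd\vm>0$, and put
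\begin{align}
\cL_n=\frac{\sL_{n\vm}}{\vw\dd\vm}+\frac{\vw\dd\vm}{4}\,\delta_{n,0}.
\end{align}
By \eqref{micro_algebra}, these form a unitary Virasoro algebra,
\begin{align}
[\cL_n,\cL_{n'}]=(n-n')\cL_{n+n'}+\frac{c}{12}(n^3-n)\delta_{n+n',0},\qquad
c=6\,\vw\dd\vm .
\label{virasoro}
\end{align}
In particular, for the $\phi$ direction we have
\begin{align}
c=6J_\psi,\qquad \cL_0-\frac c{24}=J_\phi+\frac{NP-\frac14}{J_\psi},\qquad
[J_\phi,\cL_n]=-n\cL_n ,
\label{phi_virasoro}
\end{align}
and $P$ and $J_\psi$ commute with every $\cL_n$. So $\cL_0$ is the angular momentum $J_\phi$ up to a constant, as the Kerr/CFT correspondence requires. The $\psi$ direction gives $c=6J_\phi$. No limit of large charges has been taken.

The same formula contains the result of \cite{Azeyanagi:2008dk}. Let $L_n$, $J_n$ and $j_n$ be the modes of the stress tensor, the R-current and the flavor current of the orbifold. Restoring the zero modes in \eqref{T}, we get on the long string
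\begin{align}
\frac{1}{N}\sL_{(n,0,0)}=L_n-\frac{2J_L}{N}J_n-\frac{2j_L}{N}j_n\qquad(n\neq0).
\label{y_direction}
\end{align}
This is the Brown-Henneaux generator in the frame where the charges have been removed by spectral flow. The second term corresponds to the left-moving rotation in
$\vw\dd\vd=N\partial_y-J_L(\partial_\phi-\partial_\psi)+J_R(\partial_\phi+\partial_\psi)$.
The third is a flow by at most $1/N$ of a unit.

The representation \eqref{virasoro} does not depend on the details of our ansatz. Suppose that another unitary Virasoro algebra acts on $\bigoplus_n\cH_{\vQ+n\vm}$ with the same $c$ and the same $\cL_0$. The spectrum of $\cL_0$ is bounded below and has finite multiplicities, so both representations are direct sums of irreducible highest weight modules. The number of modules of each weight is fixed recursively by the dimensions of the eigenspaces, starting from the lowest one. Hence the two representations are related by a unitary operator which commutes with $\cL_0$. In other words, they differ only by a change of basis inside each $\cH_{\vQ+n\vm}$.

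\subsection{Temperatures and the microscopic entropy}

The dimension $d(n)$ of $\cF_n$ is given by $\sum_nd(n)q^n=\prod_{a\geq1}(1-q^a)^{-6}$. The leading term of its Rademacher expansion \cite{Rademacher} is $2\pi(4n-1)^{-2}I_4\bigl(2\pi\sqrt{n-1/4}\bigr)$, and so
\begin{align}
d(n)=\frac{1}{16}\,n^{-9/4}e^{2\pi\sqrt n}\bigl(1+\mathcal{O}(n^{-1/2})\bigr).
\label{asymptotics}
\end{align}
From \eqref{HQ} and $\cL_0-\frac c{24}=(D-\frac14)/\vw\dd\vm$, we obtain
\begin{align}
\log\dim\cH_{\vQ}
=2\pi\sqrt{\frac c6\Bigl(\cL_0-\frac c{24}\Bigr)}+\mathcal{O}(\log D)
=S_{\mathit{BH}}+\mathcal{O}(\log D).
\end{align}
The Cardy formula thus holds for each of these algebras whenever $D\gg1$. We do not need $\cL_0\gg c$, which would fail when all the charges are comparable.

The temperature follows from the change in the number of states under one step of the algebra. If $N$ and $\vQ$ are scaled up together with $\vm$ fixed, \eqref{difference} and \eqref{asymptotics} give
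\begin{align}
\frac{\dim\cH_{\vQ-\vm}}{\dim\cH_{\vQ}}\;\longrightarrow\;
e^{-\pi\,\vw\cdot\vm/\sqrt D}=e^{-1/T_{\vm}},
\end{align}
with the Frolov-Thorne temperature \eqref{c_and_T}.

\subsection{The AdS$_3$ completion of the rotational CFT}
\label{completion}

We can now return to the suggestion of \cite{Azeyanagi:2008dk} that a rotational Virasoro algebra is the Brown-Henneaux algebra of some other throat. For throats of the form AdS$_3\times S^3$ it cannot hold literally. The Brown-Henneaux central charge of such a throat is $3\pi^2\lambda^4/G_6$, and $\lambda$ can be read off from the very near horizon geometry \eqref{vnh_metric}. The central charge would therefore be $6N$ again. However, the suggestion does hold for the microstates.

Let $\vm=(m_y,m_\phi,0)$ be primitive with $\vw\dd\vm>0$, and choose integers $s,s'$ with $m_ys'-m_\phi s=1$. We define a second D1-D5-P system by
\begin{align}
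N'&=m_yN+m_\phi J_\psi, & P'&=s'P-sJ_\phi,\nonumber\\
J_\psi'&=sN+s'J_\psi, & J_\phi'&=m_yJ_\phi-m_\phi P .
\label{dual_charges}
\end{align}
Multiplying out, we find $N'P'+J'_\phi J'_\psi=NP+J_\phi J_\psi$. By \eqref{HQ}, the extremal states of $\mathrm{Sym}^N(T^4)$ with charges $\vQ$ and those of $\mathrm{Sym}^{N'}(T^4)$ with charges $\vQ'$ form the same space $\cF_D$. Let $V$ be the unitary map which identifies them. Under $\vQ\to\vQ-n\vm$, the only change in \eqref{dual_charges} is $P'\to P'-n$. Since $\sL_{n\vm}$ and $\sL'_{(n,0,0)}$ both act as $T_{nN'}$, we have
\begin{align}
V\,\sL_{n\vm}\,V^{-1}=\sL'_{(n,0,0)} .
\end{align}
By \eqref{y_direction}, the Kerr/CFT algebra along $\vm$ is therefore the Brown-Henneaux algebra on the long string of the primed system. For the $\phi$ direction,
\begin{align}
(N',P',J_\phi',J_\psi')=(J_\psi,\,J_\phi,\,-P,\,-N).
\end{align}
The chiral CFT with $c=6J_\psi$ is thus a sector of the D1-D5 CFT with $N_1'N_5'=J_\psi$, in which $J_\phi$ plays the role of the momentum.

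The map $V$ extends to the states with $\bar\cN>0$, because the level matching condition is $\cN-\bar\cN=D$ on both sides. This supplies a nonchiral completion with $c=\bar c=6J_\psi$. We stress that $V$ relates two sectors of the Hilbert spaces and does not preserve the energy. It is not a duality of the two full theories.

\section{Angles Which Mix the Two Rotations}
\label{mixed}

The classical formula \eqref{c_and_T} treats all the lattice directions alike, whereas \S\ref{generators} required $m_\phi m_\psi=0$. In this section we show that the restriction is necessary for an exact representation, and then that it can be removed around a fixed large black hole.

\subsection{An obstruction to exact representations}
\label{obstruction}

Let $m_\phi m_\psi\neq0$, and consider any vector spaces $\cH_{\vQ}$ labeled by the charges on a line $\vQ_0+\Z\vm$. Suppose that operators $\cL_n:\cH_{\vQ}\to\cH_{\vQ-n\vm}$ satisfy the commutation relations in \eqref{virasoro}, with $c$ replaced by an operator $\hat c$ which acts as a number $c(\vQ)$ on $\cH_{\vQ}$. We allow arbitrary subleading corrections to the Kerr/CFT value, and assume only that
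\begin{align}
c(\vQ)=6\,\vw(\vQ)\dd\vm+o(|\vQ|)
\label{c_assumption}
\end{align}
along the line, wherever $\cH_{\vQ}\ne0$.

Take $n\neq0$ and $a\geq2$ with $a\neq|n|$. In the Jacobi identity for $\cL_a$, $\cL_{-a}$ and $\cL_n$, the only central term comes from $[\cL_a,\cL_{-a}]$, and the other terms cancel. Hence $[\hat c,\cL_n]=0$. This means that $\cL_n$ annihilates $\cH_{\vQ}$ unless $c(\vQ-n\vm)=c(\vQ)$. On the other hand,
\begin{align}
\vw(\vQ-n\vm)\dd\vm=\vw(\vQ)\dd\vm-2n\,m_\phi m_\psi .
\end{align}
So for fixed $\vQ$ and all large $|n|$, either $\cH_{\vQ-n\vm}=0$ or $c(\vQ-n\vm)\neq c(\vQ)$. In both cases $\cL_nv=0$ for $v\in\cH_{\vQ}$. Then
\begin{align}
0=[\cL_n,\cL_{-n}]v=2n\cL_0v+\frac{n^3-n}{12}\,c(\vQ)\,v
\end{align}
for all large $n$, which forces $c(\vQ)=0$ on every nonzero $\cH_{\vQ}$.

Together with \S\ref{generators}, this shows that an exact representation with the nonzero Kerr/CFT central charge in every charge sector exists if and only if $m_\phi m_\psi=0$. The obstruction does not depend on the microscopic theory. It applies in the same way to $c=12J$ for the 4D Kerr black hole, if $\cL_n$ is to shift the same $J$ which sets the central charge.

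\subsection{The full algebra on almost all the microstates}
\label{almost_all}

The gravitational calculation asks for less than \eqref{c_assumption}, because it keeps $\vw$ at its background value. Let us then fix a background $\vQ_0$ with $D_0=D(\vQ_0)\gg1$ and $\vw_0=\vw(\vQ_0)$. For $\vQ=\vQ_0+\delta\vQ$,
\begin{align}
D(\vQ)=D_0+\vw_0\dd\delta\vQ+q(\vQ),\qquad q(\vQ)=\delta J_\phi\,\delta J_\psi .
\label{q}
\end{align}
Only the quadratic term $q$ prevents the closure of \eqref{definition}. It is small compared with the typical occupation number of the lowest oscillators, which is of order $\sqrt{D_0}$. We can therefore absorb it in one of them.

Let $n_1$ be the occupation number of $\alpha^1_{-1}$, and let $B$ be the isometry of $\cF$ which raises $n_1$ by one and leaves the other oscillators alone. For $q>0$ we write $B^{-q}=(B^\dagger)^q$. Then $B^q$ changes the level by $q$ for either sign of $q$, and $B^{-q}B^q$ acts as the identity on states with $n_1\geq|q|$. We define
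\begin{align}
\hat\sL_{\vm}=B^{q(\vQ-\vm)}\,T_{\vw_0\cdot\vm}\,B^{-q(\vQ)}\;:\quad
\cH_{\vQ}\to\cH_{\vQ-\vm},\qquad \vm\in\Z^3 .
\label{hatL}
\end{align}
By \eqref{q} the levels match, and $\hat\sL_{\vm}^\dagger=\hat\sL_{-\vm}$. On the plane $\delta J_\psi=0$ with $m_\psi=0$, and on the plane $\delta J_\phi=0$ with $m_\phi=0$, we have $q=0$ and recover \eqref{definition}.

Consider a product of at most $R$ generators, such that the absolute values of all the components of their labels add up to at most $M$. Let it act on $v\in\cH_{\vQ_0}$, and assume that $v$ lies in the subspace
\begin{align}
n_1\geq n_*\equiv M^2+2R .
\label{good}
\end{align}
All the intermediate charges have $|q|\leq M^2$. Each $T_a$ is quadratic in the oscillators, so it lowers $n_1$ by at most two. Thus any product of at most $R$ operators $T_a$ takes $v$ to a state with $n_1\geq M^2$. By induction, all the factors $B^{-q}B^q$ between neighboring generators can be dropped, and
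\begin{align}
\hat\sL_{\vm_r}\cdots\hat\sL_{\vm_1}v
=B^{q(\vQ_0-\vm_1-\cdots-\vm_r)}\;T_{\vw_0\cdot\vm_r}\cdots T_{\vw_0\cdot\vm_1}v
\qquad(r\le R).
\end{align}
The prefactor depends only on the sum of the labels. Using \eqref{T}, we conclude that
\begin{align}
[\hat\sL_{\vm},\hat\sL_{\vn}]=\vw_0\dd(\vm-\vn)\,\hat\sL_{\vm+\vn}
+\frac12(\vw_0\dd\vm)^3\,\delta_{\vw_0\cdot(\vm+\vn),0}\;\hat U_{\vm+\vn}
\label{full_algebra}
\end{align}
holds exactly at any position inside such a product, for all $\vm,\vn\in\Z^3$ within the above bounds. Here $\hat U_{\vm}=B^{q(\vQ-\vm)}B^{-q(\vQ)}$ replaces $U_{\vm}$. In particular,
\begin{align}
[\hat\sL_{\vm},\hat\sL_{-\vm}]\,v=\Bigl[\frac12(\vw_0\dd\vm)^3+2\Bigl(D_0-\frac14\Bigr)\vw_0\dd\vm\Bigr]v ,
\end{align}
in agreement with both terms of \eqref{central_term}.

It remains to count the states satisfying \eqref{good}. The map $B^{n_*}$ identifies them with $\cF_{D_0-n_*}$. By \eqref{asymptotics}, for $n_*\ll\sqrt{D_0}$ they make up a fraction
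\begin{align}
\frac{d(D_0-n_*)}{d(D_0)}=1-\mathcal{O}\Bigl(\frac{M^2+R}{\sqrt{D_0}}\Bigr)
\end{align}
of $\cH_{\vQ_0}$. The full algebra of the three angles is therefore realized on almost all the extremal long string states, as long as $M^2+R\ll S_{\mathit{BH}}$. This includes the BMPV black hole and its direction $\vm\propto(0,1,-1)$, which changes $J_L$ alone. Unlike \eqref{definition}, the operators \eqref{hatL} depend on the background and on the choice of an oscillator.

\section{Beyond the Long String}
\label{beyond}

So far we have used one twisted sector of the free orbifold. In this section we relax these two restrictions in turn. We write the formulas for the $\phi$ direction.

\subsection{All the twisted sectors}

Consider one string of any length, with arbitrary oscillators. We denote the set of its charges in \eqref{level_matching} by $\gamma$, and define a map $u$ on these charges by
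\begin{align}
u:\quad J_\phi\to J_\phi+1,\qquad
I_+\to\begin{cases}I_++1 & (I_-\neq0),\\ 1-I_+ & (I_-=0),\end{cases}
\end{align}
with $\ell$, $P$, $J_\psi$, $I_-$ and $p_{L,R}$ fixed. It raises $J_L$ and $J_R$ by $\frac12$. It sends $j_{L,R}$ to $j_{L,R}+\frac12$ in the first case and to $\frac12-j_{L,R}$ in the second. Hence it is a bijection of the allowed charges \eqref{allowed}. From \eqref{level_matching},
\begin{align}
\Delta(u\gamma)=\Delta(\gamma)+w,\qquad w\equiv J_\psi+I_- ,
\end{align}
where $w$ is invariant under $u$, and is an integer by \eqref{allowed}.

Let $U$ act as $u$ on the charges and as the identity on $\cF\otimes\bar\cF$. We define
\begin{align}
X_n&=\frac1w\,U^{-n}T_{nw}, & \bar X_n&=\frac1w\,U^{n}\bar T_{nw} &&(w\neq0),\\
X_n&=U^{-n}\Bigl(J_\phi-\frac n2\Bigr), & \bar X_n&=0 &&(w=0).
\end{align}
All of these preserve \eqref{level_matching}, and satisfy $X_n^\dagger=X_{-n}$, $\bar X_n^\dagger=\bar X_{-n}$ and $[X_n,\bar X_{n'}]=0$. Moreover,
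\begin{align}
[X_n,X_{n'}]=(n-n')X_{n+n'}+\frac w2\,n^3\delta_{n+n',0},
\label{X}
\end{align}
and likewise for $\bar X_n$. For $w\neq0$ this follows from \eqref{T}. For $w=0$ it follows from
\begin{align}
\Bigl(J-n'-\frac n2\Bigr)\Bigl(J-\frac{n'}2\Bigr)-(n\leftrightarrow n')
=(n-n')\Bigl(J-\frac{n+n'}2\Bigr).
\end{align}

These operators preserve the length of the string and its statistics $(-1)^{2J_\phi}$. We can therefore sum them over all the strings in a state, as one-body operators on the graded symmetric product. The commutators of one-body operators are the sums of the one-string commutators, so the central terms in \eqref{X} add up. We obtain two commuting Virasoro algebras on the whole Ramond Hilbert space of the orbifold, with
\begin{align}
c=\bar c=6\sum_{\text{strings}}w=6(J_\psi+I_-),
\end{align}
where $J_\psi$ and $I_-$ are now the total charges. On the states with $I_-=0$ the central charge is exactly $6J_\psi$, however the angular momentum is shared among the strings.

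In each case $X_0-\bar X_0$ differs from $J_\phi$ by a quantity invariant under $u$. So $\cL_0-\bar\cL_0$ is the total $J_\phi$, up to an operator which commutes with both algebras. On the extremal long string states the left-moving algebra reduces to \eqref{phi_virasoro}. It has positive energy on the sectors where every string has $w>0$, but not in general.

\subsection{Away from the orbifold point}
\label{any_coupling}

At a generic point of the moduli space there is no long string, but we still have the Virasoro algebra with $c=6N$ and the $SU(2)$ current algebra of level $N$, for each chirality. With $[J_a,J_b]=\frac N2a\,\delta_{a+b,0}$ and $J_0=J_L$, put
\begin{align}
\sT_a=L_a-\frac{2J_L}{N}J_a+\Bigl(\frac{J_L^2}{N}-\frac N4\Bigr)\delta_{a,0}.
\end{align}
Since $J_L$ commutes with $L_a$ and $J_a$, this is a spectral flow \cite{Schwimmer:1986mf}, and
\begin{align}
[\sT_a,\sT_b]=(a-b)\sT_{a+b}+\frac N2a^3\delta_{a+b,0}.
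\label{sT}
\end{align}
We define $\bar\sT_a$ in the same way. Then $\bar\sT_0$ is the right-moving energy above the extremal value $J_R^2/N$, and
\begin{align}
P=\sT_0-\bar\sT_0-\frac{J_\phi J_\psi}{N}.
\label{P}
\end{align}

The closed loop $\exp(2iyJ^3)$ in $SU(2)$ acts on any unitary positive energy representation of the current algebra \cite{PressleySegal}. It gives a unitary operator $W$ with
\begin{align}
W^{-1}J_aW=J_a+N\delta_{a,0},\qquad W^{-1}L_aW=L_a+2J_a+N\delta_{a,0}.
\end{align}
Substituting, we see that $W$ commutes with $\sT_a$. Let $\bar W$ be its right-moving counterpart. The product $W\bar W$ raises $J_\phi$ by $2N$ at fixed $J_\psi$, and by \eqref{P} it lowers $P$ by $2J_\psi$. For $\vm=(m_y,2Ns,0)$ with $s\in\Z$, we define
\begin{align}
\sL_{\vm}=N\,(W\bar W)^{-s}\,\sT_{m_y+2sJ_\psi}.
\label{strong}
\end{align}
This operator lowers $\vQ$ by $\vm$ and commutes with $\bar\sT_0$. Its mode number is $\vw\dd\vm/N$, as in \eqref{nu}. By \eqref{sT}, it satisfies the commutation relations \eqref{micro_algebra} with $U_{\vm}=(W\bar W)^{-s}$.

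Thus the modes with $m_\phi\in2N\Z$ exist at every coupling, including the supergravity regime, and obey the Kerr/CFT algebra exactly. Those with $m_y=0$ form the subalgebra of index $2N$ in a Virasoro algebra with $c=6J_\psi$. The argument applies equally to K3. If we apply it instead to the $c=6$ sigma model on a string of length $N$, it gives all the even modes on the long string of $\mathrm{Sym}^N(\mathrm{K3})$.

The index $2N$ is the best that the right-moving chiral algebra can provide in all the charge sectors. A generator with $m_\psi=0$ which commutes with $\bar\sT_0$ changes $\bar L_0$ by $(\frac14m_\phi^2-m_\phi J_R)/N$. This is an integer for two neighboring values $J_R$ and $J_R+\frac12$ only if $m_\phi\in2N\Z$.

\section{Conclusions}
\label{conclusions}

We have found a microscopic origin for the rotational Kerr/CFT symmetries of the extremal D1-D5-P black holes. Their generators come from the same AdS$_3$ throat as those of the Kaluza-Klein direction, but with fractional mode numbers. At the orbifold point they are the operators \eqref{definition}, and $c=6J_\psi$ arises in the same way as $c=6N_1N_5$: it is six times a winding number of the long string. The algebra is exact on the two lattices $m_\psi=0$ and $m_\phi=0$, where each Virasoro subalgebra with $\vm$ primitive and $\vw\dd\vm>0$ is the Brown-Henneaux algebra of another D1-D5 system. In the remaining directions an exact representation with the Kerr/CFT central charge is impossible, but the algebra holds on almost all the long string microstates of a given large black hole.

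These results have definite limits. We identified the operators with the bulk generators by matching their charges, mode numbers, frequencies and commutators. We did not derive the identification from a bulk-to-boundary map, and the vector fields are singular on the axes. The spaces $\cH_{\vQ}$ consist of ground states of the long string, which need not be ground states of the whole CFT. For non-BPS charges their degeneracy is expected to be lifted by the interaction \cite{Ghosh:2019rcj,Heydeman:2020hhw}, and only the modes \eqref{strong} have been shown to survive. Finally, we have not treated the warped geometries of \cite{Guica:2010ej,Compere:2010uk} or the 4D Kerr black hole, apart from the obstruction of \S\ref{obstruction}. For the Kerr black hole, that obstruction suggests looking for an algebra which holds around a fixed background, as in \S\ref{almost_all}.

\end{document}
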